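\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\SIM}{\operatorname{SIM}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gJ}{\mathcal J}
\newcommand{\gR}{\mathcal R}
\newcommand{\gL}{\mathcal L}
\newcommand{\DS}{\mathbf{DS}}

\title{Immersions and identities of finite involution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite semigroup is inherently nonfinitely based if it lies in no finitely based locally finite variety. This property can be lost when an involution is added to the signature. We prove that an involution can nevertheless never make such a semigroup finitely based. The main constructions use labeled graphs immersed in a bouquet of circles and the inverse monoids acting on their vertices. The theorem extends nonfinite basis results of Kad'ourek, of Auinger, Dolinka, Pervukhina and Volkov, and of Gusev and Volkov. It applies to the Jones monoids with their reflection and to the power semigroups of all finite non-Dedekind groups.
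\end{abstract}

\maketitle

\section{Introduction}

An algebra is \emph{finitely based} if all of its identities follow from finitely many of them. Every finite group has this property, but a finite semigroup need not: the classical example, due to Perkins \cite{Per}, is the six-element Brandt monoid $B_2^1$. Sapir \cite{Sap1} discovered that $B_2^1$ is even \emph{inherently nonfinitely based}, meaning that no finitely based locally finite variety contains it, and he described all finite semigroups with this property \cite{Sap2}. They include many familiar semigroups of matrices, relations and diagrams.

Such semigroups often carry a natural involution, like transposition or reflection. Admitting it as an operation produces new identities, but also new ways of deriving the old ones. Indeed, there are finitely based finite involution semigroups whose underlying semigroups are not finitely based \cite{JV,Lee1}. Furthermore, $B_2^1$ with transposition is no longer inherently nonfinitely based \cite{Sap3}. This raises the question whether an involution can make an inherently nonfinitely based finite semigroup finitely based.

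The answer is known to be negative under several additional hypotheses. Auinger, Dolinka, Pervukhina and Volkov \cite{ADPV} treated the \emph{twisted} involution semigroups, those whose variety contains a certain three-element involution semilattice; see \cite{HLV} for a recent extension. This excludes every involution satisfying $xx^*x=x$. Kleiman \cite{Kle} proved that $B_2^1$ with transposition is not finitely based, and Kad'ourek \cite{Kad2} extended this to the finite inverse semigroups with solvable subgroups whose variety contains it. Gusev and Volkov \cite{GV} carried Kad'ourek's method over to power semigroups of solvable non-Dedekind groups. A criterion of Auinger, Dolinka and Volkov \cite{ADV} applies when the variety contains a ten-element involution semigroup $K_3$ together with a suitable nontrivial group. To our knowledge, the general question has remained open.

In this paper we settle it: \emph{a finite involution semigroup whose underlying semigroup is inherently nonfinitely based is never finitely based}. No assumption is made on the subgroups, the idempotents or the involution.

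Part of our proof is phrased in terms of the one-dimensional case of the correspondence between immersions and actions of inverse monoids, developed by Margolis and Meakin \cite{MM} for graphs and by Meakin and Szak\'acs \cite{MSz} for $\Delta$-complexes. In \cite{MSz}, the presence of a cell at a vertex is recorded by an idempotent, and an inequality in the monoid expresses that the presence of one configuration forces that of another. We show that a large class of involution monoids, which need be neither inverse nor regular, act by partial injections on quotients of their regular $\gJ$-classes. The Hales--Jewett theorem then yields an inequality of this kind. We construct a graph in which the inequality fails, and use immersions into two-vertex graphs to show that identities in few variables cannot detect the failure. When the action is not available, the monoid has $K_3^1$ as a divisor, and we follow closed paths in a second graph through a derivation instead. Colorings of graphs and hypergraphs have been used in equational logic before, notably in \cite{JM,JRZ}. One last case is handled with the sparse words of Gusev, O.~Sapir and Volkov \cite{GSV}.

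The action is constructed in Section \ref{s:proj}, where the problem is divided into three cases. These are treated in Sections \ref{s:brandt}, \ref{s:K} and \ref{s:DS}. Section \ref{s:main} contains the main result, Theorem \ref{main}, and its applications. The known twisted case is proved in the Appendix for completeness.

\section{Preliminaries}

We collect here the notation and the published results that we use. For general background see \cite{Alm,BS,How}.

\subsection{Involution semigroups and their identities}

An \emph{involution semigroup} is a semigroup with a unary operation satisfying $(xy)^*=y^*x^*$ and $(x^*)^*=x$. The underlying semigroup is its \emph{reduct}. Inverse monoids are regarded as involution monoids with $x^*=x^{-1}$. A \emph{divisor} of an involution monoid is a homomorphic image of an involution submonoid.

A \emph{letter} is a variable $x$ or a starred variable $x^*$; these two kinds of letters have \emph{opposite signs}. Words are finite sequences of letters, with the evident involution, and a word is \emph{positive} if it has no starred letter. We say that the variable $x$ occurs in a word if $x$ or $x^*$ does. For a set $Z$ of variables, $u_Z$ denotes the word obtained from $u$ by erasing all variables outside $Z$. Substitutions always commute with the involution. When we work with monoids, the sides of an identity and the values of a substitution may be empty. Thus if an involution monoid satisfies $u=v$, then it satisfies $u_Z=v_Z$.

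\begin{Def}
Let $M$ be an involution monoid and $n\geq1$. We write $u\sim_n v$ if $u$ can be transformed into $v$ by finitely many replacements
\[
\alpha\,\theta(s)\,\beta\ \longrightarrow\ \alpha\,\theta(t)\,\beta,
\]
where $\alpha,\beta$ are words, $\theta$ is a substitution, and $s=t$ is an identity of $M$ in at most $n$ variables. We say that $M$ has \emph{finite rank} if there is an $n$ such that $u\sim_n v$ for every identity $u=v$ of $M$, and \emph{infinite rank} otherwise.
\end{Def}

The quotient of the free involution monoid by $\sim_n$ satisfies the identities of $M$ in at most $n$ variables. Hence $u\sim_n v$ if and only if $u=v$ holds in every involution monoid that satisfies these identities.

\subsection{Finite semigroups}

An \emph{exponent} of a finite semigroup $S$ is an integer $k\geq1$ such that $s^k$ is idempotent for all $s\in S$. Multiples of an exponent are exponents, and we write $s^\omega$ for the idempotent power of $s$. The \emph{period} of $S$ is the least $\kappa\geq1$ with $s^\omega s^\kappa=s^\omega$ for all $s$.

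We use the following standard facts on Green's relations in a finite semigroup. If $a,b$ lie in a $\gJ$-class $J$, then $ab\in J$ if and only if $L_b\cap R_a$ contains $ab$, and this happens exactly when $L_a\cap R_b$ contains an idempotent. In particular, whether $ab\in J$ depends only on $L_a$ and $R_b$. If $f$ is an idempotent, then $fSf\cap J_f$ is the maximal subgroup $H_f$. A $\gJ$-class that is a subsemigroup is a union of groups. The class $\DS$ of finite semigroups whose regular $\gJ$-classes are all subsemigroups is closed under subsemigroups and homomorphic images \cite[Chapter 8]{Alm}.

\begin{Thm}[Sapir \cite{Sap2}]\label{sapir}
A finite semigroup $S$ is inherently nonfinitely based if and only if the monoid $fSf$ is, for some idempotent $f$. A finite monoid $M$ of period $\kappa$ is inherently nonfinitely based if and only if there are $a\in M$ and an idempotent $e\in MaM$ such that no coset of the upper hypercenter of $H_e$ in $H_e$ contains both $eae$ and $ea^{\kappa+1}e$.
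\end{Thm}

The upper hypercenter of a finite group is the last term of its upper central series, so the quotient by it has trivial center. By definition, a finite semigroup whose variety contains an inherently nonfinitely based semigroup is itself inherently nonfinitely based.

\subsection{Labeled graphs and immersions}

Let $\SIM(V)$ be the inverse monoid of partial injections of a set $V$, acting on the right. A family $A$ of members of $\SIM(V)$ determines a graph on $V$, with an edge labeled $g$ from $v$ to $v.g$ for each $g\in A$ and $v\in\dom g$. When traversed backwards, this edge is read as $g^*$. The graphs obtained in this way are exactly those whose labeling is an immersion into a bouquet of circles, and every label-preserving map between two of them is an immersion \cite{MM,MSz}. A word $w$ labels a path from $v$ if and only if $v.w$ is defined, and the path is then unique. Idempotents of $\SIM(V)$ are partial identities, and $e\leq f$ means $\dom e\subseteq\dom f$.

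\subsection{Combinatorial lines}

Let $k\geq2$ and $X=(\mathbb Z/k\mathbb Z)^d$. A \emph{line} in $X$ is obtained by choosing a nonempty set of \emph{active} coordinates, fixing the values of the other coordinates, and letting the active ones take a common arbitrary value. Each line has $k$ points. Two distinct points of a line differ precisely in its active coordinates, so distinct lines have at most one common point.

\begin{Thm}[Hales and Jewett \cite{HJ}]\label{HJ}
For all $k\geq 2$ and $m\geq1$ there is a $d$ such that every coloring of $(\mathbb Z/k\mathbb Z)^d$ with $m$ colors has a monochromatic line.
\end{Thm}

\section{Projections and actions}\label{s:proj}

A \emph{projection} is an idempotent $p$ with $p^*=p$. We call a finite involution semigroup \emph{untwisted} if
\[
(ee^*e)^\omega=e\quad\text{for every idempotent }e,
\]
and \emph{twisted} otherwise. Being untwisted passes to involution subsemigroups and finite direct products. The next observation is standard; compare \cite{ADPV}.

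\begin{Lem}\label{proj}
In an untwisted finite involution semigroup, every regular $\gR$-class and every regular $\gL$-class contains exactly one projection.
\end{Lem}

\begin{proof}
For an idempotent $e$, the element $p=(ee^*)^\omega$ is a projection with $ep=p$ and $pe=(ee^*e)^\omega=e$. Thus $p\mathrel{\gR}e$. If $p,q$ are $\gR$-related projections, then $q=pq=(pq)^*=qp=p$. The involution interchanges $\gR$ and $\gL$, which gives the other statement.
\end{proof}

Let $M$ be an untwisted finite involution monoid and $J$ a regular $\gJ$-class of $M$. Since $J$ contains a projection, $J^*=J$. For $a\in J$, let $\rho(a)$ and $\lambda(a)$ be the projections in $R_a$ and $L_a$; then $\rho(a^*)=\lambda(a)$. Call two projections $p,q\in J$ \emph{adjacent} if $pq\in J$. This relation is reflexive and symmetric. For $a,b\in J$, we have $ab\in J$ if and only if $\lambda(a)$ is adjacent to $\rho(b)$.

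For a set $P$ with a reflexive and symmetric adjacency relation, let $A(P)$ be the involution monoid $(P\times P)\cup\{0,1\}$, with zero $0$ and identity $1$, in which $(p,q)^*=(q,p)$ and
\[
(p,q)(p',q')=
\begin{cases}
(p,q')&\text{if $q$ is adjacent to $p'$},\\
0&\text{otherwise}.
\end{cases}
\]
This is an adjacency semigroup in the sense of \cite{JV}, with an identity adjoined. Two nonadjacent points give the Brandt monoid $B_2^1$. The set $\{1,2,3\}$, with $\{1,3\}$ as its only nonadjacent pair, gives the monoid $K_3^1$.

\begin{Lem}\label{divisors}
Let $M$ be an untwisted finite involution monoid. If $M\notin\DS$, then $B_2^1$ is a divisor of $M$. If adjacency is not transitive in some regular $\gJ$-class, then $K_3^1$ is a divisor of $M$.
\end{Lem}

\begin{proof}
Let $P$ be a set of projections in a regular $\gJ$-class $J$, two of which are not adjacent. Then $1\notin J$, and the ideal $I$ of elements strictly $\gJ$-below $J$ is nonempty. The set
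\[
\{1\}\cup\{a\in J:\rho(a),\lambda(a)\in P\}\cup I
\]
is an involution submonoid. Sending $1$ to $1$, each of its elements $a\in J$ to $(\rho(a),\lambda(a))$, and $I$ to $0$ defines a homomorphism onto $A(P)$. If $J$ is not a subsemigroup, we can take for $P$ two nonadjacent projections. If adjacency is not transitive in $J$, we can take three projections witnessing this.
\end{proof}

When adjacency is transitive, the monoid acts as an inverse monoid would.

\begin{Prop}\label{action}
Let $J$ be a regular $\gJ$-class of an untwisted finite involution monoid $M$, and suppose that adjacency is transitive in $J$. Then the relation
\[
a\approx b\iff ab^*\in J
\]
is an equivalence on $J$. Let $\Omega$ be the set of its classes. There is a homomorphism of involution monoids $M\to\SIM(\Omega)$ under which $[a].m$ is defined exactly when $am\in J$, and then equals $[am]$.
\end{Prop}

\begin{proof}
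We have $a\approx b$ if and only if $\lambda(a)$ and $\lambda(b)$ are adjacent, so $\approx$ is an equivalence. Suppose $b,bm\in J$, and put $c=bmm^*$. Then $cb^*=(bm)(bm)^*\in J$, so $c\in J$ and $c\approx b$. For $a\in J$ it follows that
\[
a\approx b\iff ac^*=(am)(bm)^*\in J\iff am\in J\text{ and }am\approx bm.
\]
Thus the stated rule gives a well-defined partial injection of $\Omega$ for each $m$. It is an action because $a,amm'\in J$ implies $am\in J$. Finally, $c\approx b$ says that the action of $m^*$ extends the inverse of the action of $m$. The same holds with $m$ and $m^*$ interchanged, so these maps are mutually inverse.
\end{proof}

\section{Immersions into two-vertex graphs}\label{s:brandt}

In this section we treat the monoids outside $\DS$ in which adjacency is transitive. We regard $B_2^1$ as the monoid of all partial injections of $\{0,1\}$ other than the transposition.

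Let $A\subseteq\SIM(V)$. Call a coloring $c\colon V\to\{0,1\}$ \emph{admissible} for $A$ if, for each $g\in A$, the integer $c(v.g)-c(v)$ is independent of $v\in\dom g$. In that case
\[
g_c=\{(c(v),c(v.g)):v\in\dom g\}
\]
belongs to $B_2^1$, and $c$ is an immersion from the graph of $A$ into the two-vertex graph of the maps $g_c$. The following test is in the spirit of Kad'ourek's description \cite{Kad1} of the inverse semigroup variety generated by $B_2^1$.

\begin{Lem}\label{test}
Suppose that
\begin{enumerate}
\item any two distinct vertices have different colors in some admissible coloring, and
\item for all $g\in A\cup A^{-1}$ and $v\notin\dom g$, there is an admissible coloring $c$ with $c(v)\notin c(\dom g)$.
\end{enumerate}
Then the inverse monoid generated by $A$ satisfies every identity of $B_2^1$.
\end{Lem}

\begin{proof}
After a substitution, it suffices to consider an identity $s=t$ of $B_2^1$ whose variables are the members of $A$. Suppose $v.s$ is defined. For each admissible $c$, the word $s$ labels a path from $c(v)$ to $c(v.s)$ in the two-vertex graph, and hence so does $t$.

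If $v.t$ were undefined, $t$ would have a prefix $t'g$ with $v.t'$ defined and outside $\dom g$. For the coloring given by (2) for $g$ and $v.t'$, the word $t'g$ would label no path from $c(v)$, a contradiction. So $v.t$ is defined, and $c(v.t)=c(v.s)$ for every admissible $c$. By (1), $v.t=v.s$. The argument is symmetric in $s$ and $t$.
\end{proof}

Fix $k>n\geq1$ and $X=(\mathbb Z/k\mathbb Z)^d$, and regard the points of $X$ as variables. For each line $h$, let $w_h$ be the product of its $k$ points in some order, and take a directed path $\Pi_h$ from a vertex $p_h$ to a vertex $q_h$, labeled $w_h$. Let $V$ be the vertex set of the disjoint union of these paths. Each $x\in X$ labels at most one edge of each path, and so defines an element of $\SIM(V)$. For lines $g,h$, the \emph{transport} $\tau_{g,h}$ is the partial injection given by $p_g\mapsto p_h$, $q_g\mapsto q_h$. Let $I$ consist of the transports and of all partial injections of $V$ defined on at most one vertex. Let $T$ be the inverse monoid generated by $X\cup I$.

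\begin{Lem}\label{local}
The monoid $T$ satisfies every identity of $B_2^1$ in at most $n$ variables.
\end{Lem}

\begin{proof}
The domain and the range of $x\in X$ each meet every path in at most one vertex. It follows that $I$ is an ideal of $T$. Two distinct points of $X$ lie on at most one line, so any product involving two distinct members of $X$ belongs to $I$. Thus every element of $T\setminus I$ lies in the inverse monoid generated by a single member of $X$. It is therefore enough to verify the hypotheses of Lemma \ref{test} for $A=Y\cup I$, where $Y\subseteq X$ and $1\leq|Y|\leq n$.

Identify $p_h$ with $q_h$ for each $h$, and delete the edges whose labels are not in $Y$. As $k>n$, every cycle loses an edge. The components that remain are directed paths, possibly of length zero, which we call \emph{arcs}. Write $\bar v$ for the image of $v\in V$. Any coloring of the vertices of the arcs induces a coloring of $V$ in which $p_h$ and $q_h$ have the same color, and which is therefore admissible for $I$. We use three kinds of colorings.
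\begin{enumerate}
\item[(a)] For an arc $K$, give color $1$ to the vertices of $K$ and color $0$ to all others.
\item[(b)] For $x\in Y$, let $c_x^+$ give color $1$ exactly to the vertices that come after an $x$-edge in their arc. Let $c_x^-$ give color $1$ exactly to those that come before an $x$-edge in their arc.
\item[(c)] For $x\in Y$, choose in each original path $\Pi_h$ the $x$-edge if there is one, and an edge with label outside $Y$ otherwise. Let $c_x$ give color $0$ to the vertices before the chosen edge and color $1$ to those after it.
\end{enumerate}
In (a), no edge labeled in $Y$ changes color. In (b) and (c), all $x$-edges change color in the same way, and the other edges labeled in $Y$ do not change color. In (c), all $p_h$ have color $0$ and all $q_h$ have color $1$. Hence all these colorings are admissible for $A$.

If $\bar u\neq\bar v$, then a coloring of type (a) or (b) separates $u$ and $v$. A coloring of type (c) separates $p_h$ and $q_h$. This proves (1), and hence (2) for maps defined on at most one vertex. It also proves (2) for transports: a vertex outside $\{p_h,q_h\}$ is separated from both of these by a coloring of type (a) or (b).

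It remains to prove (2) for $y$ and $y^{-1}$, where $y\in Y$. Reversing all edges interchanges the two cases, so let $v\notin\dom y$, and let $K$ be the arc containing $\bar v$. If $K$ has no $y$-edge, use (a). Otherwise let $u\in V$ be the initial vertex of the $y$-edge of $K$. If $\bar u=\bar v$, then $u=p_h$ and $v=q_h$ for some $h$. In this case $c_y(v)=1$, whereas $c_y$ vanishes on $\dom y$.

Suppose finally that $\bar u\neq\bar v$. Let $x$ label an edge of $K$ between them, and choose $c\in\{c_x^+,c_x^-\}$ with $c(v)=1$ and $c(u)=0$. If $x=y$, then $c=c_y^+$, which vanishes on $\dom y$. If $x\neq y$, then no other line contains both $x$ and $y$. So the remaining vertices of $\dom y$ lie in arcs without an $x$-edge, and again $c$ vanishes on $\dom y$.
\end{proof}

\begin{Prop}\label{caseB}
Let $M\notin\DS$ be an untwisted finite involution monoid in which adjacency is transitive in every regular $\gJ$-class. Then $M$ has infinite rank.
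\end{Prop}

\begin{proof}
Given $n$, choose an exponent $k>n$ of $M$, and choose $d$ by Theorem \ref{HJ} for $|M|$ colors. Take a new variable $y$ and a new variable $t_h$ for each line $h$. Put
\[
W_h=t_hw_ht_h^*,\qquad P=\prod_h W_h\,yy^*\,W_h^*,
\]
the product being taken over all lines in any order. We claim that $M$ satisfies
\begin{equation}\label{idB}
P^k=(P^k\,yy^*\,P^k)^k.
\end{equation}
Assign values in $M$ to the variables, and denote words and their values alike. Put $f=P^k$, and let $M$ act on the set $\Omega$ associated with $J=J_f$ in Proposition \ref{action}. There is a line $h$ all of whose points have the same value. Then $w_h$ is an idempotent of $M$, so $W_h$ acts as an idempotent. Every factor $W_gyy^*W_g^*$ of $P$ acts as an idempotent, and the factor with $g=h$ acts as a restriction of $yy^*$. Therefore $f$ acts as a restriction of $yy^*$. Since $[f].f=[f]$, it follows that $[f].yy^*f$ is defined. Thus $fyy^*f\in J\cap fMf=H_f$, which proves \eqref{idB}.

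Now fix a line $g$. In $T$, assign to each $x\in X$ its own action, to $t_h$ the transport $\tau_{g,h}$, and to $y$ the identity map of $\{q_g\}$. (Thus $y$ marks $q_g$ in the way that a cell marks its root in \cite{MSz}.) Each $W_h$ becomes the map $p_g\mapsto q_g$, so $P$ becomes the identity map of $\{p_g\}$. The right side of \eqref{idB} becomes the empty map, and \eqref{idB} fails in $T$. By Lemmas \ref{divisors} and \ref{local}, $T$ satisfies every identity of $M$ in at most $n$ variables. Hence the two sides of \eqref{idB} are not related by $\sim_n$.
\end{proof}

\section{Closed paths and the monoid $K_3^1$}\label{s:K}

We turn to the monoids having $K_3^1$ as a divisor. The only information we need about its identities is the following.

\begin{Lem}\label{factors}
Let $u=v$ be an identity of $K_3^1$, let $Z$ be a set of variables, and let $a,b$ be letters with $b\neq a^*$. If $ab$ is a factor of $u_Z$, then $ab$ or $b^*a^*$ is a factor of $v_Z$.
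\end{Lem}

\begin{proof}
Put $\mu(a^*)=1$, $\mu(b)=3$, and $\mu(c)=2$ for every other letter $c$. Assign $(\mu(x),\mu(x^*))$ to each $x\in Z$, and the identity element to all other variables. A word $w$ has value $0$ exactly when $w_Z$ contains $ab$ or $b^*a^*$.
\end{proof}

Let $M$ be a finite involution monoid, and fix $n$. Choose an exponent $k>n+6$ of $M$, and choose $X=(\mathbb Z/k\mathbb Z)^d$ by Theorem \ref{HJ} for $|M|$ colors. Call a permutation $\pi$ of $X$ \emph{slow} if all coordinates of $\pi(i)-i$ are $0$ or $1$, for every $i\in X$. Along a nontrivial cycle of a slow permutation, some coordinate is increased a positive multiple of $k$ times. Consequently,
\begin{equation}\label{slow}
\text{a slow permutation other than the identity moves at least $k$ points.}
\end{equation}
For a line $h$, let $\sigma_h$ be the slow permutation that adds $1$ to the active coordinates of the points of $h$, and fixes all other points.

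Number the points of $X$ by $1,\dots,N$. Using variables $z$ and $l_i,x_i,r_i$ for $1\leq i\leq N$, put
\[
B_\pi=z\,(l_1x_{\pi(1)}r_1)\cdots(l_Nx_{\pi(N)}r_N)
\]
for each permutation $\pi$. Write $B=B_{\mathrm{id}}$ and $B_h=B_{\sigma_h}$. Let $D$ be the concatenation, in any order, of all nonempty products of at most $|M|$ words of the form $B_h$.

\begin{Lem}\label{idK}
The monoid $M$ satisfies $D^k=(D^kBD^k)^k$.
\end{Lem}

\begin{proof}
Fix an assignment, and let $R$ be the subsemigroup generated by the values of the words $B_h$. Every element of $R$ is a product of at most $|M|$ generators. Hence the value of $D$, and the idempotent value $f$ of $D^k$, lie in the minimal ideal of $R$. There is a line $h$ such that the variables $x_i$ with $i\in h$ all have the same value. Then $B$ has the same value $b$ as $B_h$, so $b\in R$. Therefore $fbf$ lies in a group with identity $f$, and $(fbf)^k=f$.
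\end{proof}

Let $\Gamma$ be the graph obtained from a directed cycle labeled $B$ by replacing, for each $i$, the edge between $l_i$ and $r_i$ with $N$ parallel edges labeled $x_1,\dots,x_N$. We call these edges the $i$th \emph{gate}. The labeling of $\Gamma$ is an immersion, and the words $B_\pi$ all label closed paths at the same vertex.

Call a word $v$ \emph{tame} if, for every set $Z$ of variables and every two-letter factor $ab$ of $v_Z$, either $b=a^*$ or one of $ab$, $b^*a^*$ is a factor of $(D^k)_Z$. Factors and stars of tame words are tame. By Lemma \ref{factors}, so is any word equal in $K_3^1$ to a tame word. A \emph{round} of $v$ is a factor $zwz$ of $v$ or of $v^*$ such that the variable $z$ does not occur in $w$.

\begin{Lem}\label{round}
Every round of a tame word labels a unique path in $\Gamma$. There is a slow permutation $\pi$ such that, for each $i$, this path uses exactly one edge of the $i$th gate, namely the edge labeled $x_{\pi(i)}$.
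\end{Lem}

\begin{proof}
Let $zwz$ be the round. Each of the variables $z,l_i,r_i$ labels only one edge. To find the path, it therefore suffices to consider a factor $a\xi b$, where $\xi$ is a word in the variables $x_j$ and the letters $a,b$ involve none of them. If $\xi$ is empty, then $ab$ labels a path by tameness, since $D^k$ does.

Otherwise tameness shows that $\xi$ alternates between $x_j$ and $x_j^*$ for a single $j$. It also shows that $a$ is of the form $l_i$ or $r_i^*$ according as $\xi$ begins with $x_j$ or $x_j^*$, and that $b$ is of the form $r_{i'}$ or $l_{i'}^*$ according as $\xi$ ends with $x_j$ or $x_j^*$. Erasing $x_1,\dots,x_N$ and applying tameness to $ab$ gives $i=i'$. Thus $a\xi b$ labels a path. So does the whole round, and its path is unique because it starts with the $z$-edge.

Next we show that no variable $x_j$ is read in two different gates. Otherwise two consecutive occurrences of this variable in $w$ are read in gates $i\neq i'$. The word $(D^k)_{\{x_j,z\}}$ has no factor $x_jx_j$, so these occurrences are $c$ and $c^*$ for some letter $c$. Put $r=r_{\min(i,i')}$. Once the $z$-edge is removed from $\Gamma$, the $r$-edge separates the two gates. Between the two occurrences, the path therefore crosses the $r$-edge an odd number of times, in alternating directions. So $w_{\{x_j,r\}}$ contains both $cb$ and $bc^*$, for some $b\in\{r,r^*\}$. One of these consists of two different variables with opposite signs. This contradicts tameness, because $D^k$ is positive.

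The path labeled $w$ must pass through all $N$ gates. As there are only $N$ variables $x_j$, it uses exactly one in each gate, and this defines a permutation $\pi$. Its first passage through the $i$th gate gives a factor $l_ix_{\pi(i)}$. By tameness, this is a factor of $D^k$, so $\pi(i)=\sigma_h(i)$ for some line $h$ depending on $i$. Hence $\pi$ is slow.
\end{proof}

We call $\pi$ the \emph{type} of the round.

\begin{Lem}\label{invariant}
Let $s=t$ be an identity of $K_3^1$ in at most $n$ variables. If the word $v=\alpha\theta(s)\beta$ is tame and has a round of type $\mathrm{id}$, then the same is true of $v'=\alpha\theta(t)\beta$.
\end{Lem}

\begin{proof}
We know that $v'$ is tame. By adding a new variable at each end of the identity, we may assume that $v=\theta(s)$ and $v'=\theta(t)$. Taking stars if necessary, we may assume that the round $zwz$ of type $\mathrm{id}$ is a factor of $v$. Each of its two letters $z$ lies in the image of an occurrence of a variable in $s$. Replacing this variable throughout the identity by a product of three new variables, and splitting its image accordingly, we make that $z$ the image of a single letter. After at most two such steps, the identity has at most $n+6$ variables, and $s$ has a factor $as_1b$, where $a,b$ are letters and
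\[
\theta(a)=\theta(b)=z,\qquad\theta(s_1)=w.
\]

Let $Y$ be the set of variables occurring in $s_1$. The variable $z$ does not occur in their images. In particular, the variables of $a$ and $b$ are not in $Y$. Also $b\neq a^*$, since $\theta(a^*)=z^*$. By Lemma \ref{factors}, applied to the complement of $Y$, one of $t,t^*$ has a factor $at_1b$ in which all variables of $t_1$ belong to $Y$. Then $z\theta(t_1)z$ is a round of $v'$. Let $\pi$ be its type.

Suppose $\pi(i)=j\neq i$. The variable $x_j$ occurs in $\theta(y)$ for some variable $y$ of $t_1$. Up to the involution, $\theta(y)$ is a factor of both $w$ and $\theta(t_1)$. In $w$, the only variables that can stand next to an occurrence of $x_j$ are $x_j,l_j,r_j$. In $\theta(t_1)$, they are $x_j,l_i,r_i$. So $x_j$ is the only variable occurring in $\theta(y)$. Distinct points moved by $\pi$ thus give distinct variables $y$, and $\pi$ moves at most $n+6<k$ points. By \eqref{slow}, $\pi=\mathrm{id}$.
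\end{proof}

\begin{Prop}\label{caseK}
Every finite involution monoid $M$ having $K_3^1$ as a divisor has infinite rank.
\end{Prop}

\begin{proof}
Given $n$, form $B$ and $D$ as above. Every identity of $M$ holds in $K_3^1$. By Lemma \ref{idK}, the word $(D^kBD^k)^k$ is therefore tame, and it has the round $Bz$ of type $\mathrm{id}$. By Lemma \ref{invariant}, every word related to it by $\sim_n$ has a round of type $\mathrm{id}$. But the rounds of $D^k$ have types $\sigma_h\neq\mathrm{id}$. So the two sides of the identity in Lemma \ref{idK} are not related by $\sim_n$.
\end{proof}

\section{Monoids in $\DS$}\label{s:DS}

Throughout this section, $M\in\DS$ is an untwisted finite involution monoid whose reduct is inherently nonfinitely based. We follow the approach of \cite{GSV} for plain semigroups, which combines sparse words with words having no repeated factor of length two. The additional work is to show that the involution gives no new way of rewriting a sparse word.

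For an idempotent $f\in M$, put $N_f=\{m\in M:f\in MmM\}$. If $f=umv$ and $b\in J_f$, then $mvf\in J_f$, so $bmvf\in J_f$ and hence $bm\in J_f$. Dually, $mb\in J_f$. It follows that $N_f$ is a submonoid having $J_f$ as an ideal. By Lemma \ref{proj}, it is closed under the involution.

Choose $a$ and $e$ as in Theorem \ref{sapir}. Put $N=N_e$ and $G=H_e$, and let $C$ be the upper hypercenter of $G$. Then $a\in N$ and $eNe=G$. Define a monoid congruence on $N$ by
\[
m\equiv m'\iff (ebmb'e)C=(ebm'b'e)C\quad\text{for all }b,b'\in N,
\]
and let $Q=N/{\equiv}$. We do not need $\equiv$ to respect the involution.

By the choice of $a$, we have $a\not\equiv a^{\kappa+1}$, where $\kappa$ is the period of $M$. So the image of $a$ lies in no subgroup of $Q$. Since $Q\in\DS$, \emph{the image of $a$ in $Q$ is not regular}. Moreover, $G/C$ is nontrivial and has trivial center, so it is not abelian. Hence \emph{$Q$ is not commutative}. For words $u,v$, we write $u\equiv v$ if their values are congruent under every assignment in $N$.

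\begin{Lem}\label{linear}
Let $u$ be a positive word, possibly empty, with no repeated variable. If $u\equiv v$, then $u$ and $v$ are the same word.
\end{Lem}

\begin{proof}
First let $u=x$, and suppose that no other variable occurs in $v$. Write $v(m)$ for the value of $v$ at $x=m$. If $v$ is empty, then $a\equiv1$, which is impossible. If $v=x^*$, then $mm'\equiv(mm')^*=m'^*m^*\equiv m'm$ for all $m,m'\in N$, which is also impossible.

Suppose that $v$ has length at least two. Repeatedly using $a\equiv v(a)$ and $a^*\equiv v(a^*)$, we find that $a$ is congruent to a product of more than $|N|$ factors, each equal to $a$ or $a^*$. Two prefixes of this product have the same value. So in $Q$ the element $a$ is $\gJ$-below an idempotent $f$ which is a nonempty product of these factors. A factor $a^*$ is introduced only if $v$ contains $x^*$, and in that case $a^*\equiv v(a^*)$ is $\gJ$-below $a$ in $Q$. Thus $f$ is in any case $\gJ$-below $a$ in $Q$, and the image of $a$ is regular, a contradiction. Therefore $v=x$.

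In general, assign $1$ to all variables but one. The case just treated shows that each variable of $u$ occurs exactly once in $v$, without a star. If $x$ does not occur in $u$, then $x\equiv xv_{\{x\}}$, so $x$ does not occur in $v$. Finally, any two variables occur in the same order in $u$ and $v$, because $Q$ is not commutative.
\end{proof}

A positive word is \emph{sparse} if between any two occurrences of a variable there is a variable that occurs only once in the word.

\begin{Lem}\label{sparse}
If $s$ is sparse and $M$ satisfies $s=t$, then $s$ and $t$ are the same word.
\end{Lem}

\begin{proof}
Write $s=u_1y_1u_2\cdots y_{r-1}u_r$, where the $y_i$ are the variables occurring once in $s$. No $u_i$ has a repeated variable. Erasing all variables other than the $y_i$ and applying Lemma \ref{linear}, we obtain $t=v_1y_1v_2\cdots y_{r-1}v_r$, where no $y_j$ occurs in any $v_i$. By the same lemma, it suffices to prove that $u_i\equiv v_i$ for each $i$.

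Assign values in $N$ to the variables of the $u_i$ and $v_i$, and fix $b,b'\in N$. Put $c_i=ebu_ib'e$ and $c_i'=ebv_ib'e$; these are elements of $G$. Assign $b'g_ib$ to $y_i$, where $g_i\in G$, and multiply $s=t$ by $eb$ on the left and $b'e$ on the right. This gives
\[
c_1g_1c_2\cdots g_{r-1}c_r=c_1'g_1c_2'\cdots g_{r-1}c_r'.
\]
Taking all $g_j=e$ yields $c_1\cdots c_r=c_1'\cdots c_r'$. Now let one $g_i$ vary, keeping the others equal to $e$. We find that $(c_1'\cdots c_i')^{-1}c_1\cdots c_i$ commutes with every element of $G$, and so belongs to $C$. Hence $c_iC=c_i'C$ for all $i$, as required.
\end{proof}

\begin{Prop}\label{caseDS}
The monoid $M$ has infinite rank.
\end{Prop}

\begin{proof}
Given $n$, choose a prime $p>\max(n,|M|)$. Take variables $y_{i,j}$ for $0\leq i\leq n$ and $j\in\mathbb Z/p\mathbb Z$, and put
\[
U=R_0R_1\cdots R_{|M|-1},\qquad R_r=\prod_{j=0}^{p-1}\ \prod_{i=0}^{n}y_{i,\,j+ir}.
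\]
Each $R_r$ contains every variable. The first indices in $U$ run cyclically through $0,\dots,n$, so any $n+1$ consecutive letters are distinct. No factor of length two occurs twice. Indeed, the parameters $r,j$ of its first letter are recovered from $y_{i,b}y_{i+1,b'}$ by $r=b'-b$, $j=b-ir$, and from $y_{n,b}y_{0,b'}$ by $j=b'-1$, $nr=b-j$, all modulo $p$.

Under any assignment in $M$, two of the $|M|+1$ prefixes $R_0\cdots R_{r-1}$, $0\leq r\leq|M|$, have the same value. So the value of $U$ lies in $MfM$, where $f$ is the idempotent power of the value of a nonempty product of words $R_r$. The value of every variable lies in the submonoid $N_f$. Hence the value of $U$ lies in $J_f$, which is a union of groups. Thus $M$ satisfies $U=U^{k+1}$ for any exponent $k$ of $M$.

It remains to show that $U$ is alone in its $\sim_n$-class. Let $U=\alpha\theta(s)\beta$, where $s=t$ is an identity of $M$ in at most $n$ variables. Erase from this identity the variables with empty image. Since $U$ is positive, we may then interchange some variables with their stars so that $s$ is positive. The image of a repeated variable of $s$ is a single letter, as no factor of length two repeats in $U$. If $s$ were not sparse, it would have a factor $x\cdots x$ of length at least two consisting of repeated variables. Its image would contain at most $n$ distinct letters. But this image begins and ends with the same letter, so it contains at least $n+1$ distinct letters. Hence $s$ is sparse, and $t$ is the same word as $s$ by Lemma \ref{sparse}.
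\end{proof}

\section{The nonfinite basis theorem}\label{s:main}

The preceding sections concern monoids. We pass to semigroups by means of the following lemma. Note that a finite involution semigroup $S$ always has projections, and that $pSp$ is an involution monoid for each projection $p$.

\begin{Lem}\label{reduction}
Let $S$ be a finite involution semigroup with a basis of identities in at most $n$ variables. Then the direct product $M$ of the monoids $pSp$, over all projections $p$ of $S$, has finite rank.
\end{Lem}

\begin{proof}
Let $T$ be an involution monoid satisfying the identities of $M$ in at most $n$ variables. The given basis holds in $M$, hence in $T$, so $T$ satisfies every identity of $S$.

Let $u=v$ be an identity of $M$. Take a new variable $y$ and an exponent $k$ of $S$, and put $E=(yy^*)^k$. Form $\hat u$ from $u$ by replacing each letter $c$ with $EcE$ and adding $E$ at both ends, and form $\hat v$ likewise. Every value of $E$ in $S$ is a projection $p$, and $pSp$ satisfies $u=v$. Thus $\hat u=\hat v$ holds in $S$, and therefore in $T$. Assigning $1$ to $y$ shows that $T$ satisfies $u=v$. Hence $u\sim_n v$.
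\end{proof}

\begin{Thm}\label{main}
Let $S$ be a finite involution semigroup whose reduct is inherently nonfinitely based. Then $S$ has no basis of identities in finitely many variables. In particular, $S$ is not finitely based.
\end{Thm}

\begin{proof}
Suppose that $S$ has such a basis. Its reduct is not finitely based, so $S$ is untwisted by Proposition \ref{twisted}. The monoid $M$ of Lemma \ref{reduction} is then untwisted and has finite rank.

By Theorem \ref{sapir}, some monoid $fSf$ is inherently nonfinitely based. By Lemma \ref{proj} there is a projection $p\mathrel{\gR}f$, and $x\mapsto xp$ is a monoid isomorphism from $fSf$ onto $pSp$. So the reduct of $M$ is inherently nonfinitely based.

If $M\in\DS$, we have a contradiction with Proposition \ref{caseDS}. If $M\notin\DS$ and adjacency is transitive in every regular $\gJ$-class, we have a contradiction with Proposition \ref{caseB}. In the remaining case $K_3^1$ is a divisor of $M$ by Lemma \ref{divisors}, contradicting Proposition \ref{caseK}.
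\end{proof}

In applications, the following special case is usually the easiest to check.

\begin{Cor}\label{easy}
Let $S$ be a finite semigroup containing a subsemigroup $M$ which is a monoid and does not belong to $\DS$. Then $S$ is not finitely based with respect to any involution.
\end{Cor}

\begin{proof}
Choose $b,a$ in a regular $\gJ$-class $J$ of $M$ with $ba\notin J$, and an idempotent $e\mathrel{\gL}b$. Then $e\in MaM$ and $ea\notin J$, so $eae\notin H_e$. By Theorem \ref{sapir}, $M$ is inherently nonfinitely based, and hence so is $S$. Now apply Theorem \ref{main}.
\end{proof}

The \emph{Jones monoid} of degree $n$ is the monoid of planar Brauer diagrams on $n$ strands. It is generated by idempotents $e_1,\dots,e_{n-1}$ with $e_ie_{i\pm1}e_i=e_i$, and reflection of diagrams is the involution fixing each $e_i$. This involution satisfies $xx^*x=x$, all subgroups are trivial, and the monoid is not inverse for $n\geq3$. So the earlier results recalled in the introduction do not apply to it.

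\begin{Cor}
For $n\geq4$, the Jones monoid of degree $n$ with reflection is not finitely based.
\end{Cor}

\begin{proof}
The idempotents $e_1$ and $e_3$ are $\gJ$-related and have $n-2$ through strands. Their product has $n-4$, and so lies in a lower $\gJ$-class. Corollary \ref{easy} applies.
\end{proof}

Our last application removes the solvability hypothesis from \cite[Theorem 1.3]{GV}. A group is \emph{Dedekind} if all its subgroups are normal.

\begin{Cor}
Let $G$ be a finite group that is not Dedekind. Then the involution semigroup of all subsets of $G$, under elementwise multiplication and inversion, is not finitely based.
\end{Cor}

\begin{proof}
Choose a subgroup $H$ and a conjugate $H'\neq H$. These are $\gJ$-related idempotents. Nonempty $\gJ$-related subsets have the same cardinality, whereas $|HH'|>|H|$. Corollary \ref{easy} applies.
\end{proof}

\section{Closing remarks}

The word ``inherently'' can be neither removed from the hypothesis of Theorem \ref{main} nor added to its conclusion. The first is shown by the examples in \cite{JV,Lee1}, and the second by Sapir's theorem on inverse semigroups \cite{Sap3}. Thus $B_2^1$ with transposition belongs to a finitely based locally finite variety of involution semigroups, but to no finitely based variety generated by a finite involution semigroup.

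A finite semigroup is \emph{strongly nonfinitely based} if it belongs to no finitely based variety generated by a finite semigroup. By \cite{GSV}, this property is strictly weaker than being inherently nonfinitely based. We do not know whether it suffices as the hypothesis of Theorem \ref{main}. Our results also leave open the case of the power semigroup of the quaternion group, raised in \cite{GV}.

\section{Appendix}

We give a short proof of the known result that disposes of twisted involution semigroups. It is due to Lee \cite{Lee2}; the consequence needed above also follows from \cite[Theorem 3.1]{ADPV}.

\begin{Prop}\label{twisted}
If a twisted finite involution semigroup $S$ has a basis of identities in at most $n$ variables, then its reduct is finitely based.
\end{Prop}

\begin{proof}
In this proof the sides of identities and the values of substitutions are nonempty. Choose an idempotent $e$ with $(ee^*e)^\omega\neq e$, and let $s=t$ be an identity of $S$ with $s$ positive. Suppose $t$ contains a starred letter. Assigning $e$ to every variable and multiplying by $e$ on both sides gives $e=(ee^*e)^j$ for some $j\geq1$, contrary to the choice of $e$. So $t$ is positive. Moreover, every variable of $t$ occurs in $s$, since otherwise we could replace it by its star.

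Consider a replacement $\alpha\theta(s)\beta\to\alpha\theta(t)\beta$ starting from a positive word, where $s=t$ is any identity of $S$ in at most $n$ variables. After interchanging some variables with their stars, the word $s$ and the images of its variables are positive. By the previous paragraph, the result is again positive, and the replacement is an application of an identity of the reduct in at most $n$ variables. By the completeness theorem of equational logic, every identity of the reduct therefore follows from its identities in at most $n$ variables. For a finite semigroup, these follow from finitely many, by a theorem of Birkhoff \cite[Theorem V.4.2]{BS}.
\end{proof}

\end{document}
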